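\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{defi}{Definition}
\numberwithin{equation}{section}

\def\g{\mathfrak{g}}
\def\k{\mathfrak{k}}
\def\p{\mathfrak{p}}
\def\b{\mathfrak{b}}
\def\tr{\operatorname{tr}}
\def\str{\operatorname{str}}
\def\ad{\operatorname{ad}}
\def\Re{\operatorname{Re}}
\def\ov{\overline}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pf}[1][Proof]{\noindent\textbf{#1:} }
\newcommand{\fin}{\hfill$\blacksquare$\medskip}

\begin{document}

\title{Rouvière's product from Kontsevich's diagrams\\
by deformation of the angle function}
\author{Claude}
\date{Autonomous unpublished manuscript}
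\maketitle

\noindent\textbf{Résumé:} On donne une preuve courte du théorème de Cattaneo et
Torossian qui identifie, pour une paire symétrique quelconque, le produit de
Cattaneo-Felder et celui de Rouvière. Elle repose sur une déformation de la
fonction d'angle.

\medskip
\noindent\textbf{Abstract:} We give a short proof of the theorem of Cattaneo and
Torossian that identifies the Cattaneo--Felder product of an arbitrary symmetric
pair with Rouvière's product. All characters are allowed, and the quantum shift
is included. We deform the angle function until every edge points to the left.
The wheels then disappear, and the trees give the product of the enveloping
algebra. One application of Stokes' formula controls the deformation, and a
computation with $3\times3$ matrices fixes the normalization.

\section*{Introduction}

Consider a finite-dimensional real Lie algebra $\g$ with an involutive
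automorphism $\sigma$, and write $\k=\ker(\sigma-1)$, $\p=\ker(\sigma+1)$. For a
character $\mu$ of $\k$ put $\k^{\mu}=\{K+\mu(K):K\in\k\}\subset U(\g)$. By the
Poincaré--Birkhoff--Witt theorem, the image of $S(\p)$ under the symmetrization
$\beta$ is a complement both of $U(\g)\cdot\k^{\mu}$ and of $\k^\mu\cdot U(\g)$.
A formal series $c$ on $\p$ acts on $S(\p)$ by the operator $\partial_c$ such that
$\partial_ce^X=c(X)e^X$. Set
\[
J(X)=\det\nolimits_\p\Big(\frac{\sinh\ad X}{\ad X}\Big),\qquad
R=\beta\circ\partial_{J^{1/2}} .
\]
Rouvière's product \cite{Rou} on $S(\p)^\k$ is the product of $U(\g)$, taken
modulo one of these ideals and transported by $R$. It describes the composition
of invariant differential operators on the symmetric space.

A second product $\star_\lambda$ comes from the quantization, due to Cattaneo and
Felder \cite{CF1,CF2}, of the coisotropic subspace $\lambda+\k^\perp$ of $\g^*$,
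where $\lambda$ is a character of $\k$. It is a sum over two-coloured Kontsevich
graphs. The central result of Cattaneo and Torossian \cite[Théorème~4]{CT} is
that the two products agree. We prove it in the following form: for
$f,g\in S(\p)^\k$,
\begin{equation}\tag{$*$}
R(f\star_\lambda g)\equiv R(f)R(g)\quad\text{modulo }U(\g)\cdot\k^{-\lambda-\nu}
\text{ and modulo }\k^{-\lambda+\nu}\cdot U(\g),
\end{equation}
where
\[
\nu(K)=\tfrac14\big(\tr_\p\ad K-\tr_\k\ad K\big).
\]
The character $\nu$ is the \emph{quantum shift}. It is missing from \cite{CT},
because a boundary term was overlooked there; Cattaneo, Rossi and Torossian
\cite{CRT} found and repaired the omission. The shift cannot be dropped: in
\S\ref{shift} we recover the unshifted statement whenever $\nu([\p,\p])=0$, and
we give a pair for which it is false.

The proof of \cite{CT}, as corrected in \cite{CRT}, is the only earlier one we
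know. It has three large ingredients. The first is Kontsevich's star product on
$\g^*$ and its identification with $U(\g)$ through Duflo's element \cite{Kont}.
The second is biquantization: a bimodule built from four-coloured graphs in a
quadrant, with the short loops of \cite{CFFR}. The third is Rouvière's theorem on
solvable symmetric spaces, which is used to compare four universal series.

None of the three is needed below. Nor do we use a formality theorem, the
associativity of any star product, or Kontsevich's vanishing lemma for
configurations of three or more points in the plane. From the theory of
deformation quantization we quote only the description of the compactified
configuration spaces, recalled in \S\ref{conf}.

Several ideas are borrowed. Propagators that exclude oriented cycles were
introduced by Shoikhet \cite{Sh}. Merkulov and Willwacher \cite{MW} build them
from forms supported in a half-circle, and compare the resulting structures with
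the usual ones. Trees were related to the Campbell--Hausdorff series by Kathotia
\cite{Ka}, and to flat connections by Alekseev and Torossian \cite{AT}. The
involution in Lemma~\ref{twostep}, and the method of determining a universal
series on one example, are Kontsevich's. Our example, and the cancellations in
Lemma~\ref{example}, are taken from \cite{CT}. What we add is that a one-sided
angle function compatible with complex conjugation turns the two-coloured graph
sum into the product of $U(\g)$ \emph{exactly}, so that a single homotopy proves
$(*)$ and produces the shift.

\paragraph{Plan of the paper:}
Section~\ref{review} defines the products for a family of angle functions
indexed by $t\in[0,1]$, the Cattaneo--Felder product being the case $t=0$.
Section~\ref{dependence} computes the variation in $t$
(Proposition~\ref{variation}). Section~\ref{onesided} computes the product at
$t=1$ (Proposition~\ref{endpoint}). Section~\ref{comparison} combines the two
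and proves $(*)$ (Theorem~\ref{main}).

\section{Review of the Cattaneo--Felder construction}\label{review}

\subsection{Configuration spaces}\label{conf}

Let $C_m$ be the space of $m$ distinct points of $\C$ modulo translations and
dilations; its dimension is $2m-3$. Let $C_{m,l}$ be the space of $m$ distinct
\emph{aerial} points in the upper half-plane $\HH$ and $l$ increasing
\emph{ground} points in $\R$, modulo real translations and dilations; its
dimension is $2m+l-2$. In $C_{n,2}$ we put the ground points at $z_{\bar1}=0$,
$z_{\bar2}=1$, and use the orientation of $\HH^n$. In $C_{m,1}$ we put the ground
point at $0$, and use the outward orientation of the sphere $\sum|z_i|^2=1$.

We use the following facts from \cite[\S\S5--6]{Kont}; see also \cite{AMM}.
These spaces have compactifications that are manifolds with corners, and the
directions of $z_i-z_j$ and $z_i-\ov z_j$ extend smoothly to them. Each
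codimension one face of $\ov C_{n,2}$ describes the collapse of a cluster of
points, and is the product of an \emph{inner} and an \emph{outer} configuration
space. There are four types:
\begin{itemize}
\item[(a)] $m\ge2$ aerial points collapse to a point of $\HH$; the inner factor
is $C_m$;
\item[(b)] $m\ge1$ aerial points collapse to a point of $\R\setminus\{0,1\}$; the
inner factor is $C_{m,0}$;
\item[(c)] $m\ge1$ aerial points collapse with one ground point; the inner factor
is $C_{m,1}$;
\item[(d)] $m\ge 1$ aerial points go to infinity, that is, all the other points
collapse; the inner factor is $C_{n-m,2}$ and the outer factor is $C_{m,1}$.
\end{itemize}
On a face, the directions attached to two points of the cluster are pulled back
from the inner factor, and all the others from the outer factor. In case (a),
$z_i-\ov z_j$ points vertically upwards for $i,j$ in the cluster.

\subsection{A family of two-coloured angle forms}

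Fix a smooth odd function $h:\R\to\R$ such that $h(u+1)=h(u)+1$ and $h=\frac12$
on $[\frac14,\frac34]$. Define $\vartheta:\C^*\times[0,1]\to\R/\mathbb Z$ by
\[
\vartheta(re^{2\pi iu},t)=(1-t)u+t\,h(u).
\]
Let $\alpha=\dd\vartheta$ be its total differential, including the term in
$\dd t$. We write $\alpha(\zeta)$ for the pull-back of $\alpha$ by a function
$\zeta$ with values in $\C^*$. Then
\begin{equation}\label{alpha}
\alpha(\ov\zeta)=-\alpha(\zeta),\qquad \alpha(i)=\tfrac14\,\dd t .
\end{equation}
At fixed $t$, the integral of $\alpha$ is $1$ on the unit circle and $\frac12$ on
its upper half. At $t=0$ we have $\alpha=\dd\arg/2\pi$. At $t=1$ the form
$\alpha(\zeta)$ vanishes for $\Re\zeta\le0$.

\begin{defi}
The angle form of colour $\eps=\pm$ is
$\omega_\eps(z,w)=\alpha(z-w)+\eps\,\alpha(z-\ov w)$.
\end{defi}

These forms are closed and extend to the compactifications. By \eqref{alpha},
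\begin{equation}\label{bc}
\omega_+(z,w)=0\ \text{ if }z\text{ is real},\qquad
\omega_-(z,w)=0\ \text{ if }w\text{ is real}.
\end{equation}

\begin{lem}\label{twostep}
For fixed $t$ and fixed $u,w\in\HH\cup\R$, possibly equal,
\[\int_{v\in\HH}\omega_\eps(u,v)\wedge\omega_\eps(v,w)=0.\]
\end{lem}

\pf The map $v\mapsto\ov v$ multiplies the first factor by $\eps$ and the second
by $-\eps$, and it reverses the orientation. So the integral is half the integral
over $\C$. By \eqref{alpha}, the latter is a combination of the integrals
$\int_\C\alpha(u'-v)\wedge\alpha(v-w')$ with $u'\in\{u,\ov u\}$ and
$w'\in\{w,\ov w\}$. If $u'=w'$ the integrand is zero. Otherwise it has simple
poles and is $O(|v|^{-3})$ at infinity, so it is integrable. The map
$v\mapsto u'+w'-v$ preserves the orientation and exchanges the two $1$-forms.
Hence the integral vanishes. \fin

\subsection{Graphs and products}

Choose a basis $(e_a)$ of $\g$ adapted to $\k\oplus\p$. Give $e_a$ the colour
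$\eps_a=+$ if $e_a\in\p$, and $\eps_a=-$ if $e_a\in\k$. Index the factors of
$S(\g)^{\otimes(n+2)}$ by $1,\dots,n,\bar1,\bar2$, and let $\partial^{(j)}_a$ be
the derivative $\partial/\partial e_a$ in the factor $j$. For an aerial index $i$
put
\[
D_i^a=\sum_{j\ne i}\omega_{\eps_a}(z_i,z_j)\,\partial_a^{(j)} .
\]
Let $m_\lambda:S(\g)^{\otimes(n+2)}\to S(\p)$ multiply the factors and replace
each $K\in\k$ by $\lambda(K)$. For $f,g\in S(\p)$, summing over repeated indices,
set
\begin{equation}\label{Omega}
\Omega_n(f,g)=2^{-n}\,m_\lambda\,D_1^{a_1}D_1^{b_1}\cdots D_n^{a_n}D_n^{b_n}
\big([e_{a_1},e_{b_1}]\otimes\dots\otimes[e_{a_n},e_{b_n}]\otimes f\otimes g\big).
\end{equation}
This is a closed $S(\p)$-valued $2n$-form on $\ov C_{n,2}\times[0,1]$.

\begin{defi}
We put $f\star_{t,\lambda}g=\sum_{n\ge0}\frac1{n!}\int_{C_{n,2}\times\{t\}}\Omega_n(f,g)$.
The Cattaneo--Felder product is $\star_\lambda=\star_{0,\lambda}$.
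\end{defi}

This is the product of \cite[\S\S1.3, 3.1]{CT}, with the same normalization: the
term $n=1$ of $e^X\star_\lambda e^Y$ is $\frac12\lambda([X,Y])e^{X+Y}$.

Expanding \eqref{Omega} gives the usual sum over graphs, in which
$\omega_{\eps_a}(z_i,z_j)\partial_a^{(j)}$ is an edge $i\to j$ of colour $\eps_a$.
We call $[e_{a_i},e_{b_i}]$ the \emph{label} of the vertex $i$. The graphs that
contribute obey the following rules.
\begin{itemize}
\item An aerial vertex emits two edges and receives at most one, since its label
is linear.
\item Edges ending on the ground have colour $+$. A vertex therefore sends at
most one edge to each ground point.
\item If a vertex emits an edge of colour $-$ (respectively $+$), then the other
edge it emits and the edge it receives have equal (respectively opposite) colours.
\end{itemize}
At least $n$ edges end on the ground, so the sum over $n$ is finite. Once the
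ground points are removed, each connected component is either a rooted binary
tree, or an oriented cycle with trees attached. A cycle whose other edges all go
directly to the ground is a \emph{pure wheel}. Its colours alternate, so its
length is even.

\section{Dependence on the angle function}\label{dependence}

Let $\iota$ be the contraction with $\partial/\partial t$. Define $\Omega_m(f)$ as
in \eqref{Omega}, but with a single ground point, which carries $f$.

\begin{lem}\label{onepoint}
There are smooth functions $a_j(t)$, independent of $(\g,\sigma,\lambda)$, such that
\[
\sum_{m\ge1}\frac1{m!}\int_{C_{m,1}\times\{t\}}\iota\,\Omega_m(f)=\partial_{a_t}f,
\qquad a_t(X)=\sum_{j\ge1}a_j(t)\tr_\p(\ad X)^{2j}.
\]
\end{lem}

\pf Of the $2m$ edges, at most $m$ end on the ground and at most $m$ end on aerial
vertices. Both bounds are therefore attained, and the graph is a union of pure
wheels. If there are several wheels, the $2m$-form is pulled back from some
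$C_{m',1}\times C_{m-m',1}\times[0,1]$. This space has dimension $2m-1$, so the
form is zero. A single wheel of length $2j$ gives a universal function of $t$ times
the operator with symbol $\tr_\p(\ad X)^{2j}=\tr_\k(\ad X)^{2j}$. \fin

\begin{prop}\label{variation}
Put $c_t=\exp\int_0^ta_s\,\dd s$. For $f,g\in S(\p)^\k$,
\[
\partial_{c_t}(f\star_\lambda g)=(\partial_{c_t}f)\star_{t,\lambda+t\nu}(\partial_{c_t}g).
\]
\end{prop}

\pf Let $\nabla_\nu$ be the derivative with respect to $\lambda$ in the direction
$\nu$. We show that for invariant $f,g$, with $\star=\star_{t,\lambda}$,
\begin{equation}\label{ode}
\Big(\frac{\partial}{\partial t}+\nabla_\nu\Big)(f\star g)
=\partial_{a_t}(f\star g)-(\partial_{a_t}f)\star g-f\star(\partial_{a_t}g).
\end{equation}
This suffices. Indeed $\partial_{c_t}$ preserves $S(\p)^\k$, so \eqref{ode} shows
that both sides of the proposition solve $\dot y=\partial_{a_t}y$, $y(0)=f\star_\lambda g$,
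in a finite-dimensional space of polynomials.

Since $\Omega_n$ is closed, Stokes' formula gives
\[
\frac{\partial}{\partial t}\int_{\ov C_{n,2}}\Omega_n=\int_{\partial\ov C_{n,2}}\iota\,\Omega_n .
\]
On a face, call an edge \emph{inner} if both its ends are in the cluster. A graph
can contribute in two ways only. Either the number of inner edges equals the
dimension of the inner factor, and their product is integrated at fixed $t$; or it
exceeds this dimension by one, and $\iota$ acts on their product.

\paragraph{Faces of type (a).}
There are at most $m$ inner edges, so $2m-3\le m$ and $m\le3$. By \eqref{alpha},
an inner edge $i\to j$ of colour $\eps$ carries the form
$\alpha(z_i-z_j)+\frac\eps4\dd t$.

If $m=3$, we integrate a product of three forms $\alpha$ over $C_3$ at fixed $t$.
Complex conjugation preserves the orientation of $C_3$ and changes the sign of the
integrand, so the integral is zero.

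Let $m=2$, with cluster $\{1,2\}$ and $\zeta=z_1-z_2$. As a boundary, the circle
$C_2$ is oriented clockwise. Write $D^a$ for the common value of the parts of
$D_1^a$ and $D_2^a$ that point out of the cluster. If there is one inner edge, its
integral does not depend on its colour. The merged vertex then carries a multiple
of $D^aD^bD^c\,[[e_a,e_b],e_c]$, which is zero by the Jacobi identity.

If there are two inner edges, they are $1\to2$ and $2\to1$, and the two vertices
contribute the factor
\[
-\,\omega_{\eps_a}(z_1,z_2)\wedge\omega_{\eps_b}(z_2,z_1)\;D^cD^d\;
(\ad e_c)^b_a\,(\ad e_d)^a_b .
\]
The form $\iota\big(\alpha(\zeta)\wedge\alpha(-\zeta)\big)$ is invariant under
conjugation, which reverses the circle, so its integral is zero. The cross terms give
\[
\int_{\text{clockwise}}\iota\big(\omega_{\eps_a}(z_1,z_2)\wedge\omega_{\eps_b}(z_2,z_1)\big)
=-\tfrac14(\eps_a-\eps_b).
\]
Put $\str=\tr_\p-\tr_\k$ and extend $\nu$ by zero on $\p$, so that
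$\nu=\frac14\str\circ\ad$. The factor becomes
\[
\tfrac14\str\big(\ad e_d\ad e_c-\ad e_c\ad e_d\big)D^cD^d=-\nu([e_c,e_d])\,D^cD^d .
\]
This is $-2$ times an ordinary vertex whose label has been replaced by its image
under $\nu$. On the other hand, $\nabla_\nu\Omega_{n-1}$ is the sum of the $n-1$
terms in which one label is so replaced. There are $\binom n2$ clusters, and
$\frac2{n!}\binom n2=\frac{n-1}{(n-1)!}$. Hence the faces of type (a) contribute
$-\nabla_\nu(f\star g)$ in total.

\paragraph{Clusters on the real axis.}
In cases (b), (c) and (d), by \eqref{bc}, the edges leaving the cluster have colour
$-$ and the edges entering it have colour $+$. We use the following observation.
\begin{quote}
$(\dagger)$ In cases (b) and (c), if $m\ge2$ and some edge leaves the cluster, then
the inner integral at fixed $t$ is zero.
\end{quote}
To see this, let $v$ be the source of that edge. Normalize the inner configuration
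using the other points, and integrate first over $v$. At most two inner edges meet
$v$. If there are fewer than two, the integral vanishes for degree reasons. If there
are two, one ends at $v$, one starts at $v$, and they have the same colour.
Lemma~\ref{twostep} then applies.

\paragraph{Faces of type (b).}
There are at most $m$ inner edges, so $2m-2\le m$ and $m\le2$. For $m=2$ there must
be exactly two, and $(\dagger)$ applies. For $m=1$ both edges leave, so the label
lies in $[\k,\k]$. It is killed by any entering edge, and also by $\lambda$. These
faces contribute nothing.

\paragraph{Faces of type (c).}
Suppose that the ground point carries $f$. There are $2m-1$ or $2m$ inner edges. In
the first case one edge leaves, so $m=1$ by $(\dagger)$. The cluster then carries
$\pm\sum_{e_c\in\k}D^c\,(\ad e_c)f$, which is zero because $f$ is invariant.

In the second case the inner form is $\Omega_m(f)$. The face is reached as the scale
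of the cluster decreases, so $C_{m,1}$ appears with the opposite orientation. We sum
over the clusters, using $\frac1{n!}\binom nm=\frac1{m!\,(n-m)!}$ and
Lemma~\ref{onepoint}, and obtain $-(\partial_{a_t}f)\star g$. The other ground point
gives $-f\star(\partial_{a_t}g)$.

\paragraph{Faces of type (d).}
The inner factor has dimension $2(n-m)$, so every edge emitted in the cluster must be
inner. The inner integrals add up to $f\star g$. The entering edges differentiate
only variables in $\p$, so by the Leibniz rule the outer form is
$\Omega_m(f\star g)$. This face is reached as the scale of the $m$ points increases.
It therefore contributes $+\partial_{a_t}(f\star g)$.

\medskip
Adding the four types gives \eqref{ode}. \fin

\section{The one-sided angle function}\label{onesided}

In this section $t=1$.

\begin{prop}\label{endpoint}
For every character $\mu$ of $\k$ and all $f,g\in S(\p)$,
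\[
\beta(f\star_{1,\mu}g)\equiv\beta(f)\beta(g)\quad\text{modulo }U(\g)\cdot\k^{-\mu}.
\]
\end{prop}

\pf It suffices to take $f=e^X$ and $g=e^Y$, as formal series in $X,Y\in\p$. All sums
and limits below are taken degree by degree in $(X,Y)$. Extend $\mu$ by zero on $\p$.

\paragraph{Only trees contribute.}
The form $\omega_\pm(z,w)$ vanishes where $\Re z\le\Re w$. At every configuration, an
oriented cycle has an edge with this property. So only forests contribute, and their
sum is the exponential of the sum over trees. The trees with $n$ leaves are generated
by the following $\g$-valued forms:
\begin{gather*}
A_1(z)=2\alpha(z)X+2\alpha(z-1)Y,\qquad F_n=\tfrac12\sum_{i+j=n}[A_i,A_j],\\
A_n(z)=\int_{w\in\HH}\big(\alpha(z-w)-\alpha(z-\ov w)\,\sigma\big)\wedge F_n(w)\qquad(n\ge2).
\end{gather*}
Each $F_n$ is integrable on $\HH$, by Fubini's theorem and the absolute convergence of
graph integrals. Put $A=\sum A_n$, $F=\sum F_n$ and $W=X+Y+\int_\HH F$, and let $Z$ be
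the component of $W$ in $\p$. Then
\begin{equation}\label{trees}
e^X\star_{1,\mu}e^Y=e^{\mu(W)}e^{Z}.
\end{equation}

\paragraph{The trees form a flat connection.}
Extend $A_n$ and $F_n$ to the lower half-plane by requiring that the pull-back by
conjugation act on them as $\sigma$. The recursion becomes a convolution:
\begin{equation}\label{conv}
A_n(z)=\int_{w\in\C}\alpha(z-w)\wedge F_n(w)\qquad(n\ge2).
\end{equation}
The kernel is homogeneous, locally integrable and smooth away from $0$, and
$\dd\alpha$ is the Dirac current at $0$. By induction, $A_n$ is therefore smooth on
$\C\setminus\{0,1\}$, and $\dd A_n=F_n$ there. Thus
\[
\dd A=F=\tfrac12[A,A],
\]
which says that the parallel transport defined by $\dd\gamma=A\gamma$ is flat.

\paragraph{Boundary values.}
By the symmetry under conjugation, the pull-back of $A$ to $\R\setminus\{0,1\}$ takes
values in $\k$. That of $A_1$ is zero. On $\Re z\le1$ we have $A_1=2\alpha(z)X$, so
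$F_2=0$ there. By induction with \eqref{conv}, all $F_n$ and $A_n$ with $n\ge2$ vanish
on $\Re z\le1$. Hence the pull-back of $A$ to the real axis is zero to the left of $1$.

Next, the integral of $|\alpha(z-w)|$ as $z$ runs over a circle is bounded
independently of the circle and of $w$. We may therefore apply dominated convergence in
\eqref{conv}. As $r\to0$, we obtain in the $L^1$ norm
\[
\begin{array}{ll}
A-2\alpha(z)X\to0&\text{on }|z|=r,\\[2pt]
A-2\alpha(z-1)Y\to0&\text{on }|z-1|=r,\\[2pt]
A-2\alpha(z)Z\to0&\text{on }|z|=1/r.
\end{array}
\]
The last line uses $\int_\C F=(1-\sigma)\int_\HH F=2(Z-X-Y)$.

\paragraph{Holonomy.}
Let $\Delta_r$ be the upper half-disc of radius $1/r$, with the half-discs of radius $r$
about $0$ and $1$ removed. It is simply connected, so the transport around its boundary
is trivial. Follow the boundary counterclockwise from $-1/r$. Iterated integrals are
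continuous for the $L^1$ norm, so the transports along the three arcs tend to $e^{-X}$,
$e^{-Y}$ and $e^Z$. The only real segment that contributes is $[1+r,1/r]$. Its transport
is $e^{K_r}$, with $K_r$ a $\k$-valued series. It follows that $K_r$ has a limit $K$,
and that $e^Ze^Ke^{-Y}e^{-X}=1$. That is,
\[
e^Xe^Y=e^Ze^K\quad\text{in }U(\g).
\]
Since $\mu$ is a character of $\k$, we have $\mu(K_r)=\int_{1+r}^{1/r}\mu(A)$. On the
arcs $\mu(A)$ tends to $0$, because $X,Y,Z$ lie in $\p$. Hence
\[
\mu(K)=\lim_{r\to0}\int_{\partial\Delta_r}\mu(A)=\int_\HH\mu(F)=\mu(W).
\]
So $e^Xe^Y\equiv e^{\mu(W)}e^Z$ modulo $U(\g)\cdot\k^{-\mu}$. By \eqref{trees}, this is
the assertion. \fin

\section{Comparison with Rouvière's product}\label{comparison}

\subsection{Equality of the two products}

\begin{theo}\label{main}
Let $(\g,\sigma)$ be any symmetric pair and $\lambda$ any character of $\k$. For all
$f,g\in S(\p)^\k$,
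\begin{align}
R(f\star_\lambda g)&\equiv R(f)R(g)\quad\text{modulo }U(\g)\cdot\k^{-\lambda-\nu},\label{left}\\
R(f\star_\lambda g)&\equiv R(f)R(g)\quad\text{modulo }\k^{-\lambda+\nu}\cdot U(\g).\label{right}
\end{align}
\end{theo}

\pf[Proof of the theorem] By Propositions~\ref{variation} and~\ref{endpoint},
\eqref{left} holds with $R$ replaced by $\beta\circ\partial_c$, where
\[
c(X)=c_1(X)=\exp\sum_{j\ge1}\kappa_j\tr_\p(\ad X)^{2j}
\]
and the constants $\kappa_j$ are universal. We determine them on one example.

Let $\g$ be spanned by the $3\times3$ matrices
\[
T=E_{22},\qquad P=E_{12}+E_{23},\qquad Q=E_{12}-E_{23},\qquad Z=E_{13}.
\]
The nonzero brackets are $[T,P]=-Q$, $[T,Q]=-P$ and $[Q,P]=2Z$. Take $\k=\R Q$,
$\p=\langle T,P,Z\rangle$ and $\lambda=0$. Here $\nu=0$, since $\ad Q$ is nilpotent. For
$X=uT+vP+wZ$ we have $\tr_\p(\ad X)^{2j}=u^{2j}$. So $c(X)=\chi(u)$, with
$\chi(u)=\exp\sum\kappa_ju^{2j}$.

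\begin{lem}\label{example}
For this pair, $\star_0$ is the ordinary product of $S(\p)$.
\end{lem}

\pf[Proof of the lemma] At $t=0$ we have $\alpha(-\zeta)=\alpha(\zeta)$, and hence
$\omega_-(z,z')=\omega_+(z',z)$. We evaluate the graphs on $e^X\otimes e^Y$.

Consider a component that is a tree. If the label of its root lies in $\k$, it is killed
by $\lambda=0$. If the label lies in $\p$, the root emits one edge of each colour, and the
integral over the root vanishes by Lemma~\ref{twostep}.

A component with a cycle gives the trace on $\p$ or on $\k$ of a product
$\ad U_1\cdots\ad U_m$, where the $U_i$ are Lie words in $X,Y$. Such a product preserves the
flag $\g\supset[\g,\g]\supset\R Z\supset0$, and it is nilpotent if some $U_i$ is a bracket.
So only pure wheels remain. For these, $m$ is even and both traces equal the product of the
$T$-coordinates of the $U_i$.

Now reverse the cycle of one pure wheel and exchange its two colours. The trace is
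unchanged, and so are the $m$ one-forms of the cycle. In \eqref{Omega}, however, each of
these forms moves to the next vertex. This cyclic permutation has sign $(-1)^{m-1}=-1$. The
operation is an involution on graphs, so the terms with $n\ge1$ cancel. \fin

\begin{lem}\label{norm}
We have $\chi(u)=(\sinh u/u)^{1/2}$.
\end{lem}

\pf[Proof of the lemma] On the matrix group of $\g$, let
$\varphi(M)=\exp\big(M_{13}+\frac12M_{12}^2\big)$. This function is right invariant under
$\exp\k$, and $\varphi(NM)=\varphi(N)\varphi(M)$ whenever $N_{12}=0$. Let $U(\g)$ act by left
invariant operators, and put $\ell(D)=(D\varphi)(1)$. Then $\ell$ vanishes on
$U(\g)\cdot\k$. Moreover $\ell(BD)=\ell(B)\ell(D)$ for $B\in U(\b)$, where
$\b=\langle T,E_{23},Z\rangle$. Since $U(\g)=U(\b)\oplus U(\g)\cdot\k$, the form $\ell$ is
multiplicative on $U(\g)^\k$. By Lemma~\ref{example},
\[
f\longmapsto\ell(\beta\,\partial_cf)=f(\partial)\big(c\cdot\varphi\circ\exp\big)(0)
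\]
is therefore a character of $S(\p)^\k$ for the ordinary product.

The matrix $M=\exp(uT+vP+wZ)$ has entries $M_{12}=v(e^u-1)/u$ and
$M_{13}=w+v^2(e^u-1-u)/u^2$. Hence
\[
\varphi(M)=e^{w+b(u)v^2},\qquad b(u)=\frac{e^{2u}-1-2u}{2u^2}.
\]
The element $C=ZT-\frac14P^2$ is $\k$-invariant. Let $\rho$ be the value of the character on
$C$. Applying the character to the formal series $e^{sC}$ gives
\begin{align*}
e^{\rho s}&=e^{s\partial_w\partial_u-\frac s4\partial_v^2}
\Big(\chi(u)\,e^{w+b(u)v^2}\Big)\Big|_{u=v=w=0}\\
&=\chi(s)\big(1+s\,b(s)\big)^{-1/2}
=\chi(s)\Big(e^s\,\frac{\sinh s}s\Big)^{-1/2}.
\end{align*}
Since $\chi$ is even, $\rho=-\frac12$ and the lemma follows. \fin

\noindent\textit{(End of the proof of the theorem.)} Lemma~\ref{norm} says that
$\sum\kappa_ju^{2j}=\frac12\log(\sinh u/u)$. So $c=J^{1/2}$ for every symmetric pair, and
\eqref{left} is proved.

At $t=0$, the reflection $z\mapsto1-\ov z$ exchanges the ground points, changes the sign of
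each angle form and reverses the orientation of $\HH$. Consequently
\begin{equation}\label{reflection}
\int_{C_{n,2}}\Omega_n(f,g)=(-1)^n\int_{C_{n,2}}\Omega_n(g,f).
\end{equation}
Thus $f\star_\lambda g$ equals $g\star_\lambda f$ computed for the opposite Lie algebra
$\g^{\mathrm{op}}$. Passing to $\g^{\mathrm{op}}$ reverses the product of $U(\g)$, changes
$\nu$ into $-\nu$ and preserves $R$. So \eqref{left} for $\g^{\mathrm{op}}$ is \eqref{right}
for $\g$. \fin

\paragraph{Remark 1:} The map $R$ induces a $\k$-equivariant bijection from $S(\p)$ to
$U(\g)/U(\g)\cdot\k^{-\lambda-\nu}$. The theorem therefore shows that $S(\p)^\k$ is stable
under $\star_\lambda$, that $\star_\lambda$ is associative on it, and that $R$ is an algebra
isomorphism onto $\big(U(\g)/U(\g)\cdot\k^{-\lambda-\nu}\big)^\k$.

\subsection{The role of the shift}\label{shift}

As printed, \cite[Théorème~4]{CT} states that $R(f\star_0g)\equiv R(f)R(g)$ modulo
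$\k\cdot U(\g)$. By \eqref{right} with $\lambda=\nu$, this holds exactly when $\star_0$ and
$\star_\nu$ agree on $S(\p)^\k$.

\begin{prop}
The unshifted statement holds if $\tr_\p\circ\ad$ vanishes on $[\p,\p]$. This is the case
when $\g$ is reductive or solvable, and when the symmetric space has an invariant measure.
The unshifted statement is false in general.
\end{prop}

\pf In $e^X\star_\lambda e^Y$, the character $\lambda$ is applied only to roots of trees.
Their labels are Lie words in $X,Y$, so $\star_\lambda$ depends only on the restriction of
$\lambda$ to $[\p,\p]$. On that space $\tr_\g\circ\ad=0$, and so
$\nu=\frac12\tr_\p\circ\ad$. This proves the first assertion.

For the last one, let $\g$ be the semidirect product of
$\mathfrak{sl}_2=\langle H,E,F\rangle$ with the Heisenberg algebra $[Q,P]=Z$, where
\[
[H,Q]=Q,\qquad[H,P]=-P,\qquad[E,P]=Q,\qquad[F,Q]=P,
\]
and the other mixed brackets are zero. Take $\k=\langle H,Q\rangle$ and
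$\p=\langle E,F,P,Z\rangle$. Then $\nu(H)=-\frac12$, every character of $\k$ kills $Q$, and
$f=E(2ZF+P^2)$ is $\k$-invariant.

A graph with $n$ aerial vertices, of which $j\le n$ are evaluated by $\lambda$, contributes
to $f\star_\lambda f$ in degree $6-n-j$. In degree $2$, the terms that involve $\lambda$ have
$(n,j)=(3,1)$ or $(2,2)$. The former cancel by \eqref{reflection}. The latter have symbol
$\frac18\lambda([X,Y])^2$, and give
\[
\tfrac18\lambda(H)^2\big(2\,\partial_E^2f\,\partial_F^2f-2(\partial_E\partial_Ff)^2\big)
=-\lambda(H)^2Z^2 .
\]
So the component of degree $2$ of $f\star_\nu f-f\star_0f$ is $-\frac14Z^2\neq0$. \fin

\end{document}
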